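\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\bd}{{\partial\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{\bf Gamma convergence of weighted energies with line tension:\\ all fractional exponents and the anisotropic case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the $\Gamma$-limit of a phase transition energy with a boundary potential and with the weight of the Caffarelli-Silvestre extension, for every exponent $0<s<1$ and every scaling of the boundary term. The order parameter may be vector valued, the potentials may have any finite number of wells, the gradient term may be anisotropic of any degree $p>1$, and the domain is $\mathcal C^1$ in any dimension. Gonz\'alez treated the scalar, isotropic problem for $1/2<s<1$, and asked about $s<1/2$ and about anisotropy. For her functional with $s<1/2$ and non-degenerate bulk wells we also find the second order $\Gamma$-limit. It contains a local line tension, and no fractional perimeter appears.
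\end{abstract}

\section{Introduction and statement of the theorems}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with $\mathcal C^1$ boundary and inner normal $e$, and let $h:=\dist(\cdot,\bd)$. Fix $p>1$ and $-1<a<p-1$. Given two potentials $W,V$, we study the limit as $\ep\to0$ of
\begin{equation}\label{F}
F_\ep[u]:=\int_\Omega\Big(\ell^{p-1}f(x,\nabla u)+\frac{W(u)}{\ell}\Big)+\lambda_\ep\int_\bd V(Tu),
\qquad \ell:=\ep^{1-b}h^b,\quad b:=\frac a{p-1}.
\end{equation}
Here $Tu$ is the trace of $u$ and $f$ is $p$-homogeneous in the gradient. The traces have fractional regularity $s:=1-\frac{1+a}p$, which ranges over all of $(0,1)$. The model case is $p=2$, $f=|\nabla u|^2$, that is,
\begin{equation}\label{model}
\ep^{1-a}\int_\Omega|\nabla u|^2h^a+\frac1{\ep^{1-a}}\int_\Omega W(u)h^{-a}+\lambda_\ep\int_\bd V(Tu),
\end{equation}
whose first term is the energy of the extension problem for $(-\Delta)^s$ in \cite{CS}.

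For $a=0$ and constant $\lambda_\ep$, the limit of \eqref{model} is the capillarity energy found by Modica \cite{M}. Alberti-Bouchitt\'e-Seppecher \cite{ABS} showed that a line tension is added when $\ep\log\lambda_\ep$ has a positive limit. Gonz\'alez \cite{G} proved the corresponding theorem for $-1<a<0$ and $\lambda_\ep=\ep^{(1-a)/a}$. Super-quadratic versions are due to Palatucci \cite{P} ($a=0$, $p>2$) and to Palatucci-Sire \cite{PS} ($a=2-p$, $2<p<3$). These line tension theorems concern scalar, isotropic, two-well energies in $\R^3$. Two problems are raised in \cite{G}. One is the anisotropic case. The other is the range $0<s<1/2$, where the layer solutions used there are missing and where new non-local terms might appear.

More is known when there is only one potential. For local energies see Baldo \cite{B} and Barroso-Fonseca \cite{BF}. For non-local energies see Savin-Valdinoci \cite{SV}, and for anisotropic kernels see Conti-Garroni-M\"uller \cite{CGM}, Caldwell \cite{C} and Braides-Picerni \cite{BP}.

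\medskip
Our hypotheses are the following. The function $u$ takes values in a compact convex set $K\subset\R^d$. The potentials $W,V:K\to[0,\infty)$ are continuous, with finite non-empty zero sets $I,I'$. The function $f:\bar\Omega\times\R^{d\times n}\to[0,\infty)$ is continuous, and $f(x,\cdot)$ is convex, positively $p$-homogeneous and positive away from $0$. We define $F_\ep$ for $u\in W^{1,p}_{loc}(\Omega,K)$ with $\int h^a|\nabla u|^p<\infty$. Such functions lie in $W^{1,1}(\Omega)$, because $b<1$. We identify $u$ with the pair $(u,Tu)$ in $X:=L^1(\Omega,K)\times L^1(\bd,K)$, and set $F_\ep=+\infty$ on the rest of $X$.

The numbers $\lambda_\ep\ge0$ are arbitrary. Set
\begin{equation}\label{scales}
\gamma:=sp=p-1-a,\qquad \Lambda_\ep:=\frac{\ep}{\max\{1,\lambda_\ep\}^{1/\gamma}},\qquad
k_\ep:=\begin{cases}\ep\lambda_\ep^{1-1/\gamma}&\text{if }\gamma>1,\\ \ep\log^+\lambda_\ep&\text{if }\gamma=1,\\ 0&\text{if }\gamma<1.\end{cases}
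\end{equation}
After passing to a subsequence, $\lambda_\ep\to\lambda\in[0,\infty]$ and $k_\ep\to k\in[0,\infty]$. Note that $k>0$ forces $\lambda=\infty$. For $(u,v)\in X$ with $u\in BV(\Omega,I)$, and with $v\in BV(\bd,I')$ if $k>0$, let
\begin{equation}\label{Phi}
\begin{split}
\Phi(u,v):={}&\int_{S_u}\sigma(x,u^-,u^+,\nu_u)\,d\HH^{n-1}+\int_\bd\big[\tau(x,Tu,v)+\lambda V(v)\big]\,d\HH^{n-1}\\
&+k\int_{S_v}\kappa(x,v^-,v^+,\nu_v)\,d\HH^{n-2},
\end{split}
\end{equation}
and let $\Phi=+\infty$ elsewhere. Here $S_u,S_v$ are the jump sets, $\infty\cdot0=0$, and the last term is omitted if $k=0$. The densities $\sigma>0$, $\tau\ge0$, $\kappa>0$ are given by the optimal profile problems of section \ref{s-back}. They do not depend on $(\lambda_\ep)$.

\begin{thm}\label{main}
Under the above hypotheses:
\begin{itemize}
\item[i.] A sequence with bounded energy is precompact in $L^1(\Omega)$. If $k>0$, it is precompact in $X$.
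\item[ii.] The functionals $F_\ep$ $\Gamma$-converge to $\Phi$ in $X$.
\item[iii.] If $k>0$, or $d=1$, or $f=|\xi|^p$, they also $\Gamma$-converge in $L^1(\Omega)$ to $\inf_v\Phi(u,v)$.
\end{itemize}
\end{thm}

For scalar or isotropic energies the densities are simplified in proposition \ref{explicit}. The theorems of \cite{G,P,PS} are cases with $\gamma>1$, $k=1$, and that of \cite{ABS} has $\gamma=1$, $0<k<\infty$. In those papers $u$ is real valued, and their hypotheses allow truncation to an interval $K$.

\medskip
For \eqref{model} with $s<1/2$, theorem \ref{main} says that no choice of $\lambda_\ep$ produces a line tension or a non-local term at leading order. Since the gradient term controls $\ep^{2s}$ times the squared $H^s$ seminorm of the trace, \cite{SV} suggests that the next term is a fractional perimeter, of order $\ep^{2s}$. We show that the bulk potential suppresses this term. The next order is $\ep$, and it is local.

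Consider \eqref{model} with $d=1$ and $\lambda_\ep\to\infty$. Write $d_W(t,t'):=2|\int_t^{t'}\sqrt W|$. Let $g$ be the minimum of $d_W$ on $I\times I'$, and let $\mathcal S$ be the set of minimizing pairs $(\alpha,t)$. Let $g_\ep$ be the minimum of $d_W(\alpha,t')+\lambda_\ep V(t')$ over $(\alpha,t')\in I\times K$. Let $g_\ep(\alpha,t)$ be the same minimum with $\alpha$ fixed and $t'$ in a small fixed closed neighborhood of $t$. Along a subsequence, the limits
$$B(\alpha,t):=\lim_{\ep\to0}\frac{g_\ep(\alpha,t)-g_\ep}\ep\in[0,\infty],\qquad(\alpha,t)\in\mathcal S,$$
exist. For instance, $B=0$ and $g_\ep=g+o(\ep)$ if $V\ge c\dist(\cdot,I')^2$ and $\ep\lambda_\ep\to\infty$. The wall layer $U=U_{\alpha,t}$ and its moment are defined by
$$y^aU'=\sgn(\alpha-U)\sqrt{W(U)},\quad U(0)=t,\qquad M(\alpha,t):=\int_0^\infty d_W(\alpha,U(y))\,dy.$$
Each $\alpha$ belongs to at most two pairs $(\alpha,t_\pm)\in\mathcal S$, one on each side of $\alpha$. If there are two, set
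\begin{equation}\label{kappa2}
\kappa_\alpha:=\inf\int_\R\Big[\int_0^\infty\big(y^a|\nabla w|^2+y^{-a}W(w)\big)\,dy-g\Big]dz,
\end{equation}
among all $w:\R^2_+\to K$ with $Tw\in I'$ a.e.\ and $w(z,\cdot)=U_{\alpha,t_\pm}$ for $\pm z$ large. Otherwise set $\kappa_\alpha=0$.

\begin{thm}\label{second}
Let $F_\ep$ be \eqref{model} with $d=1$, $0<a<1$ and $\lambda_\ep\to\infty$. Assume that $\Omega$ is connected and $\mathcal C^2$, and that $W$ is comparable to $\dist(\cdot,I)^2$ on $K$. Then the functionals
$\ep^{-1}\big(F_\ep-g_\ep\HH^{n-1}(\bd)\big)$ $\Gamma$-converge in $X$ to
$$\Phi_1(u,v):=\kappa_\alpha\HH^{n-2}(S_v)+\int_\bd\big[B(\alpha,v)-M(\alpha,v)H\big]\,d\HH^{n-1}$$
if $u\equiv\alpha\in I$, $v\in BV(\bd,I')$ and $(\alpha,v)\in\mathcal S$ a.e., and to $+\infty$ otherwise. Sequences along which these functionals are bounded above are precompact in $X$. Here $H$ is the sum of the principal curvatures of $\bd$, positive for a ball. The infimum \eqref{kappa2} is positive and finite.
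\end{thm}

The closest result to theorem \ref{second} that we know is by Fonseca-Kreutz-Leoni \cite{FKL}. They obtain the curvature term for $a=0$ and prescribed regular boundary data, where there is no line tension.

The proofs in \cite{ABS,G} use monotone rearrangement and a sharp trace inequality on bounded domains. We use neither. Theorem \ref{main} rests on a gluing lemma adapted to the three lengths $\Lambda_\ep,\ep,\ell$, combined with the blow-up and covering methods of \cite{FM,BFM}. The hardest case is $\gamma=1$, where all scales contribute to the line tension. There we borrow the central idea of \cite{CGM}, developed for quadratic non-local energies in the plane: a $BV$ function is almost one-dimensional at most scales. In theorem \ref{second} we regard $w$ as a path joining two one-dimensional layers, a point of view that comes from the study of layered solutions \cite{ABG}.

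Two questions are not settled here. When $k=0$ and the energy is both vectorial and anisotropic, we identify the limit in $X$ but not in $L^1(\Omega)$ alone. Also, theorem \ref{second} does not allow a mass constraint.

Section \ref{s-back} defines the densities. Section \ref{s-trace} gives the estimate behind the compactness of traces, and section \ref{s-crit} treats $\gamma=1$. Section \ref{s-prel} contains the localization and gluing tools. The theorems are proved in the last two sections.

\section{Some background}\label{s-back}

We use the standard definition of $\Gamma$-convergence along a sequence $\ep\to0$, and refer to \cite{AFP} for $BV$ functions. We write $\eta(t):=\min\{\max\{t,0\},1\}$. A \emph{step} is a function that is constant on each side of a hyperplane.

Points of a half-space are written $(z,y)$, with $z\in\R^{n-1}$ and $y>0$. For a cube $D\subset\R^{n-1}$ and $0\le y_0<y_1$, the inequalities of H\"older and Hardy give
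\begin{align}
\int_D|u(z,y_1)-u(z,y_0)|^p\,dz&\le Cy_1^\gamma\int_{D\times(y_0,y_1)}y^a|\partial_yu|^p,\label{holder}\\
\int_{D\times(0,y_1)}y^{a-p}|u-Tu|^p&\le C\int_{D\times(0,y_1)}y^a|\partial_yu|^p.\label{hardy}
\end{align}
By \eqref{holder} and Rellich's theorem, weak convergence in the weighted Sobolev space implies strong convergence of the traces.

Fix $x$ and write $f=f(x,\cdot)$. If $x\in\bd$, take the $y$-axis along $e=e(x)$. For a tangent unit vector $\nu$, write $z=(z_1,z')$ with $z_1=z\cdot\nu$. Each density is the infimum of a cost over a class of $K$-valued \emph{profiles}. A profile is periodic in the indicated directions, with an arbitrary lattice of periods. Its \emph{cost} is its energy per unit measure in those directions.
\begin{itemize}
\item \emph{Bulk,} $\sigma(x,\alpha,\beta,\nu)$. Profiles are defined on $\R^n$ and are periodic along $\nu^\perp$. They equal $\alpha$ and $\beta$ far out in the directions $-\nu$ and $\nu$. The energy is $\int f(\nabla w)+W(w)$.
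\item \emph{Wall,} $\tau(x,\alpha,t)$. Profiles are defined for $y>0$ and are periodic in $z$, with $Tw\equiv t$ and $w=\alpha$ for large $y$. The energy is $\int y^af(\nabla w)+y^{-b}W(w)$.
\item \emph{Line,} $\kappa(x,\alpha',\beta',\nu)$, \emph{for} $\gamma>1$. Profiles are defined for $y>0$ and are periodic in $z'$. They satisfy $Tw=\alpha'$ for large $-z_1$ and $Tw=\beta'$ for large $z_1$. The energy is $\int y^af(\nabla w)+\int V(Tw)$.
\end{itemize}
The infima are finite, as shown by the \emph{reference profiles}
\begin{equation}\label{ref}
\alpha+(\beta-\alpha)\eta(\,\cdot\,\nu),\qquad t+(\alpha-t)\eta(y),\qquad \alpha'+(\beta'-\alpha')\eta\Big(\frac{z_1}{1+y}\Big),
\end{equation}
where in the first one $\eta$ is evaluated at the coordinate along $\nu$. For $\gamma=1$, first set
\begin{equation}\label{kappa0}
\kappa^0(x,\alpha',\beta',\nu):=\inf\Big\{\int_\R f\big(\psi'(t)\otimes(\nu-te)\big)\,dt\ :\ \psi:\R\to K,\ \psi(-\infty)=\alpha',\ \psi(+\infty)=\beta'\Big\}.
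\end{equation}
For $w\in BV(A,I')$ let $L^0[w,A]:=\int_{S_w\cap A}\kappa^0(x,w^-,w^+,\nu_w)\,d\HH^{n-2}$.
\begin{itemize}
\item \emph{Line,} $\kappa(x,\alpha',\beta',\nu)$, \emph{for} $\gamma=1$. Profiles are functions $w\in BV_{loc}(\R^{n-1},I')$, periodic in $z'$, equal to $\alpha'$ for large $-z_1$ and to $\beta'$ for large $z_1$. The energy is $L^0$.
\end{itemize}
The integrand in \eqref{kappa0} is comparable to $(1+|t|)^p|\psi'|^p$, and
\begin{equation}\label{tail}
|\psi(R)-\psi(+\infty)|^p\le\frac CR\int_R^\infty t^p|\psi'|^p\,dt.
\end{equation}
Linear interpolation on $R<|t|<2R$ then shows that we may take $\psi$ constant near $\pm\infty$. By \eqref{tail} and the direct method, $\kappa^0$ is lower semicontinuous in $(\alpha',\beta',\nu)$ for end points in $K$, and it is positive if $\alpha'\ne\beta'$.

A small change of $x$, or a small rotation, changes $f$ by a factor close to $1$. Hence all the densities are continuous in $(x,\nu)$. Continuity of $\tau$ in $t$ follows from lemma \ref{wall}. Positivity of $\sigma$, and of $\kappa$ for $\gamma=1$, follows by slicing along $\nu$.

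\section{A trace inequality}\label{s-trace}

On a box $D\times(0,y_1)$, with $f$ independent of $x$, consider
$$G_\Lambda[u]:=\int_{D\times(0,y_1)}y^af(\nabla u)+\Lambda^{-\gamma}\int_DV(Tu).$$
For $\lambda_\ep\ge1$, $\ep^\gamma G_{\Lambda_\ep}$ is the flat version of $F_\ep$ without the term in $W$. Let $\pi:K\to I'$ be a nearest point map.

\begin{lemma}\label{trace}
Let $\pp(y):=\int_D\big(y^{p-1}|\nabla u|^p+y^{-1}|u-Tu|^p+y^{-1}V(Tu)\big)\,dz$. Then
$\int_\Lambda^{y_1}y^{-\gamma}\pp(y)\,dy\le CG_\Lambda[u]$. For a.e.\ $y$ there is $v_y\in BV(D,I')$ such that
$$\HH^{n-2}(S_{v_y})+y^{-1}|\{v_y\ne\pi(Tu)\}|\le C\pp(y).$$
The constant does not depend on the box.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{hardy}. For the second, let the points of $I'$ be at least $4\delta_0$ apart. Let $Y\subset D$ be the set where $|u(\cdot,y)-Tu|\ge\delta_0/2$ or $\dist(Tu,I')\ge\delta_0/2$. Then $|Y|\le Cy\pp(y)$, and $|u(\cdot,y)-\pi(Tu)|<\delta_0$ outside $Y$.

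For $\rho\in(\delta_0,2\delta_0)$, let $v_y=i$ on $\{|u(\cdot,y)-i|<\rho\}$ for each $i\in I'$, and let $v_y$ be a fixed well elsewhere. Then $v_y=\pi(Tu)$ outside $Y$. By the coarea formula and Young's inequality, some $\rho$ gives
$$\HH^{n-2}(S_{v_y})\le C\int_Y|\nabla u(z,y)|\,dz\le Cy^{p-1}\int_D|\nabla u(z,y)|^p\,dz+C|Y|/y.\qedhere$$
\end{proof}

\begin{remark}
This proves $\kappa>0$ for $\gamma>1$. Suppose that a two-dimensional slice of a profile had very small energy. Apply the lemma with $n=2$, $\Lambda=1$, a suitable $y\in(1,2)$ and a long interval $D$. It gives a constant that agrees with $\pi(Tw)$ outside a set of length $1$, which is impossible.
\end{remark}

\section{The critical exponent}\label{s-crit}

In this section $\gamma=1$, so $a=p-2$, and $f$ does not depend on $x$. Write $m:=n-1$.

\begin{prop}\label{critical}
Let $\Lambda\to0$, $G_\Lambda[u_\Lambda]=O(|\log\Lambda|)$ and $Tu_\Lambda\to v$ in $L^1(D)$. For every cube $D'\Subset D$ there are $v_\Lambda\in BV(D',I')$, converging to $v$ in $L^1(D')$, such that
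$$L^0[v_\Lambda,D']\le\frac{G_\Lambda[u_\Lambda]}{|\log\Lambda|}+o(1).$$
\end{prop}

\subsection{Technical lemmas}

Fix a smooth radial probability density $\phi$ on $\R^m$ that is positive exactly on $B_1$, and let $\phi_\rho:=\rho^{-m}\phi(\cdot/\rho)$. For an $I'$-valued function $w$, put $\chi:=(1_{\{w=i\}})_{i\in I'}$ and $\chi_\rho:=\chi*\phi_\rho$.

We first round $\chi_\rho$ back to a partition. For $\mathbf t\in(0,\frac12)^{I'}$, let $w_{\rho,\mathbf t}(z)$ be the well $i$ that maximizes $\chi^i_\rho(z)+t_i$. If $w(z)=i\ne w_{\rho,\mathbf t}(z)$, then $\chi_\rho^i(z)\le3/4$. Hence
\begin{equation}\label{round1}
\|w_{\rho,\mathbf t}-w\|_{L^1}\le C\|\chi_\rho-\chi\|_{L^1}\le C\rho\,|D\chi|(\R^m).
\end{equation}
For a.e.\ $\mathbf t$, the interface between $i$ and $j$ is, up to a null set, the part of the regular level set $\{\chi_\rho^j-\chi_\rho^i=t_i-t_j\}$ on which $i$ beats all the remaining wells. Extend $\kappa^0$ to be positively $1$-homogeneous in $\nu$. By the coarea formula in the variable $t_j$, the mean of $L^0[w_{\rho,\mathbf t},A]$ over $\mathbf t$ is $\int_AJ_\rho$, where
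\begin{equation}\label{round2}
J_\rho:=\sum_{\{i,j\}}\omega_{ij}(\chi_\rho)\,\kappa^0(i,j,\nabla\chi^j_\rho-\nabla\chi^i_\rho).
\end{equation}
Here $\omega_{ij}(q):=\int_\R P'(t-q_i)P'(t-q_j)\prod_{l\ne i,j}P(t-q_l)\,dt$ with $P(t):=\eta(2t)$. These functions are continuous and bounded, so $J_\rho\le C|\nabla\chi_\rho|$. If $w$ is a step, each $w_{\rho,\mathbf t}$ is a translate of $w$ by at most $\rho$.

We compare $J_\rho$ with a penalized energy. For $\theta>0$ set
$$E_\theta(u,w):=y^{p-2}f(\nabla u)+\theta y^{-2}\big(|u-w(z)|-\theta\big)_+^p,\qquad
\mathcal E_{\theta,\rho}[w]:=\inf_u\frac1{|\log\rho|}\int_{\rho^2}^\rho\!\int\phi\,E_\theta(u,w)\,dz\,dy,$$
where $u$ is $K$-valued. Both $\mathcal E_{\theta,\rho}[w]$ and $\int\phi J_\rho$ depend continuously on $w\in L^1(B_2)$.

\begin{lemma}\label{steps}
Given $\delta>0$, there are $\theta\in(0,\delta)$ and $\rho\in(0,1)$ such that $\int\phi J_\rho\le\mathcal E_{\theta,\rho}[w]+\delta$ for every step $w$.
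\end{lemma}

\begin{proof}
Choose $\delta'>0$ with $\delta'\int_\Pi\phi\le\delta/2$ for all hyperplanes $\Pi$. By lower semicontinuity, fix $\theta<\delta$ such that moving the end points by at most $\theta$ from the wells lowers $\kappa^0$ by at most $\delta'$.

Suppose that the inequality fails along a sequence $\rho\to0$. We may assume that the steps have fixed values $i\ne j$, and that their hyperplanes converge to $\Pi$, with normal $\nu$. Then $\int\phi J_\rho\to\kappa^0(i,j,\nu)\int_\Pi\phi$. To reach a contradiction it suffices to prove
\begin{equation}\label{stepclaim}
\liminf\mathcal E_{\theta,\rho}\ge\big(\kappa^0(i,j,\nu)-\delta'\big)\int_\Pi\phi.
\end{equation}
Rigid motions tending to the identity change $f$ by a factor $1+o(1)$ and change $\phi$ by $o(1)$. So we may assume that all the steps equal one function $w(z_1)$, with $\Pi=\{z_1=0\}$.

Let $\phi_0(z')\ge0$ be smooth and non-zero, with $\phi_0<\phi|_\Pi$ on its support. Let $u_\rho$ be almost optimal, and put $U(t,z',y):=u_\rho(ty,z',y)$. Then
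$$y\nabla u_\rho=\partial_tU\otimes(\nu-te)+y\,\partial_yU\otimes e+y\nabla_{z'}U,$$
$$E_\theta\,dz_1dy=\big[f(y\nabla u_\rho)+\theta(|U-w(t)|-\theta)_+^p\big]\,dt\,\frac{dy}y.$$
Let $\psi_\rho(t)\in K$ be the average of $U$ for the measure $\phi_0\,dz'dy/y$ on $\rho^2<y<\rho$. Since $U$ is bounded, integration by parts shows that the averages of $y\partial_yU$ and $y\nabla_{z'}U$ are $O(1/|\log\rho|)$ and $O(\rho)$. For fixed $R$ and small $\rho$, Jensen's inequality gives
$$\mathcal E_{\theta,\rho}+o(1)\ge\int\phi_0\cdot\int_{-R}^R\Big[f\big(\psi_\rho'\otimes(\nu-te)+o(1)\big)+\theta(|\psi_\rho-w|-\theta)_+^p\Big]dt.$$
Pass to a weak limit $\psi$ in $W^{1,p}_{loc}$, and let $R\to\infty$. Finiteness of the first term shows that $\psi$ has limits at $\pm\infty$. Finiteness of the second shows that they lie within $\theta$ of $i$ and $j$. Letting $\phi_0\uparrow\phi|_\Pi$ proves \eqref{stepclaim}.
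\end{proof}

The failure of $w$ to be a step is measured by
$$\Delta_{R,\rho}[w]:=\int\phi_R|\nabla\chi_\rho|-\Big|\int\phi_R\nabla\chi_\rho\Big|\ \ge0,$$
with the Euclidean norm on matrices.

\begin{lemma}\label{local}
Given $\delta>0$, there are $\theta\in(0,\delta)$, $\rho,\rho'\in(0,1)$ and $C_*$ such that every $w\in BV(B_3,I')$ satisfies
\begin{equation}\label{localineq}
\int\phi J_\rho\le\mathcal E_{\theta,\rho}[w]+\delta|D\chi|(B_3)+C_*\big(\Delta_{1,\rho}[w]+\Delta_{2,\rho'}[w]\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $A:=|D\chi|(B_3)$. For any $\rho<1$, integration by parts and the relative isoperimetric inequality give
$$\int\phi J_\rho\le C\Delta_{1,\rho}+C\inf_c\|\chi-c\|_{L^1(B_2)}\le C\Delta_{1,\rho}+C\min\{1,A^{m/(m-1)}\}.$$
For $m=1$ the last term is $0$ when $A<1$. So there is $A_0=A_0(\delta)>1$ such that \eqref{localineq} holds for all $\theta,\rho,\rho'$ and all $C_*\ge C$, unless $1/A_0\le A\le A_0$.

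Take $\theta,\rho$ from lemma \ref{steps} with error $\delta/(2A_0)$. Suppose that $w_j$ violates \eqref{localineq} with $\rho'=1/j$ and $C_*=j$. A subsequence converges in $L^1(B_3)$ to some $w$, and $\Delta_{2,1/j}[w_j]\to0$. By lower semicontinuity,
$\int\phi_2\,d|D\chi|\le|\int\phi_2\,dD\chi|$.
Thus $D\chi$ is a constant matrix times $|D\chi|$ in $B_2$. Each component of $\chi$ is then a monotone function of one linear variable, and all the non-constant components jump on the same hyperplane. So $w$ is a step in $B_2$, possibly constant. By continuity, $\int\phi J_\rho\ge\mathcal E_{\theta,\rho}[w]+\delta/A_0$. This contradicts lemma \ref{steps}.
\end{proof}

\subsection{Proof of proposition \ref{critical}}

Fix a small $\delta$ and the constants of lemma \ref{local}. Write $u=u_\Lambda$, $N:=|\log\Lambda|$ and $y_*:=\Lambda^{1-\sqrt\delta}$. By lemma \ref{trace}, some $y\in(\Lambda,y_*)$ has $\pp(y)\le C/\sqrt\delta$. Let $w:=v_y$, extended by a fixed well outside $D$. Then $w\to v$ in $L^1(D)$, and
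$$|D\chi|(\R^m)\le C/\sqrt\delta,\qquad|\{|Tu-w|>\theta\}|\le C_\delta(y_*+\Lambda N)\le C_\delta'y_*.$$
Together with \eqref{hardy}, the second bound gives
\begin{equation}\label{pen}
\int_{y_*}^{y_1}\!\int_DE_\theta(u,w)\le(1+C\theta)G_\Lambda[u]+C''_\delta.
\end{equation}

Let $D'\Subset D''\Subset D$ and $y_*/\rho^2<r<1/N$. Apply \eqref{localineq} to $w(z_0+r\,\cdot)$, with $u(z_0+r\,\cdot,r\,\cdot)$ as a competitor in $\mathcal E_{\theta,\rho}$. Integrate over $z_0\in D''$ against $dz_0/r$. We obtain
\begin{equation}\label{onescale}
\int_{D'}J_{\rho r}\le\frac1{|\log\rho|}\int_{\rho^2r}^{\rho r}\!\int_DE_\theta(u,w)+C\sqrt\delta+C_*\Delta(r).
\end{equation}
To describe $\Delta(r)$, write $P_\xi(r):=\|D\chi*\xi_r\|_{L^1(\R^m)}$ for a probability density $\xi$. Then $\Delta(r)$ is the sum of the two differences $P_\xi(r)-P_{\xi'}(r)$ given by $(\xi,\xi')=(\phi_\rho,\phi_\rho*\phi)$ and $(\phi_{\rho'},\phi_{\rho'}*\phi_2)$.

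Now average \eqref{onescale} for the measure $dr/r$, whose total mass is $(1-\sqrt\delta+o(1))N$. Convolution with a probability density does not increase the $L^1$ norm, so for every $t\in(0,1)$,
$$P_\xi(r)\le P_{\xi'}(tr)+\|\xi-\xi*\xi'_t\|_{L^1}|D\chi|(\R^m).$$
The integral of $P_{\xi'}(tr)-P_{\xi'}(r)$ against $dr/r$ is at most $|\log t|\,|D\chi|(\R^m)$. Letting $N\to\infty$ and then $t\to0$, we see that the average of $\Delta(r)$ tends to zero. By Fubini's theorem and \eqref{pen}, some $r$ satisfies
$$\int_{D'}J_{\rho r}\le G_\Lambda[u]/N+C\sqrt\delta+o(1).$$
By \eqref{round2}, the same bound holds for $L^0[w_{\rho r,\mathbf t},D']$ for some $\mathbf t$. By \eqref{round1}, $w_{\rho r,\mathbf t}\to v$. A diagonal argument in $\delta$ ends the proof.\qed

\section{Preliminary results}\label{s-prel}

We write $F_\ep[u,A]$ for the energy in $A\cap\bar\Omega$. In the first two subsections we assume $k<\infty$.

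\subsection{Reduction to the flat case}\label{flat}

Near $x_0\in\bd$, write $\bd$ as the graph of a function $\psi_0$ over its tangent plane, and set $\Psi(z,y):=x_0+z+(y+\psi_0(z))e(x_0)$. Then $D\Psi\to Id$ and $h\circ\Psi/y\to1$ as $(z,y)\to0$. For $x_0\in\Omega$, let $\Psi$ be the translation by $x_0$. Let $Q_r$ be the image under $\Psi$ of an open cube of side $r$ centered at $0$. On $Q_r$, the following changes alter the energy by a factor that tends to $1$ as $r\to0$, uniformly in $\ep$ and in the function: composing with $\Psi$, freezing $f$ at $x_0$, and replacing $h$ by $y$ (or by $h(x_0)$, if $x_0\in\Omega$). We make these changes without further comment.

Let $\Phi(u,v)<\infty$. Let $\mm$ be the sum of $\HH^{n-1}$ on $S_u$, $\HH^{n-1}$ on $\bd$ and, if $k>0$, $\HH^{n-2}$ on $S_v$. These measures are mutually singular. So $\mm$-a.e.\ point $x_0$ is of one of three types. For each type we define a dimension $j$, a density $\varphi(x_0)$ and a model pair $(u^0,v^0)$ in the flat coordinates.
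\begin{itemize}
\item \emph{Bulk points:} $j=n-1$, $\varphi=\sigma$, and $u^0$ is the step tangent to $u$.
\item \emph{Wall points:} $j=n-1$, $\varphi=\tau$, $u^0\equiv Tu(x_0)$ and $v^0\equiv v(x_0)$.
\item \emph{Line points:} $j=n-2$, $\varphi=k\kappa$, $u^0$ is any constant in $I$, and $v^0$ is the step tangent to $v$.
\end{itemize}
Orient the cubes along $e(x_0)$ and along the normal of the step. At $\mm$-a.e.\ $x_0$,
\begin{equation}\label{blow}
\frac{\mm(Q_r)}{r^j}\to1,\qquad\frac1{r^j}\int_{Q_r}\varphi\,d\mm\to\varphi(x_0),\qquad
\int_{Q_r\cap\Omega}|u-u^0|+k\int_{Q_r\cap\bd}|v-v^0|=o(r^{j+1}),
\end{equation}
and also $\int_{Q_r\cap\bd}|v-v^0|=o(r^{n-1})$. These are the usual blow-up properties of rectifiable sets, jumps and traces. At wall points with $k>0$ we also use that the $BV$ function $v$ is differentiable a.e.\ in the $L^1$ sense, with gradient zero \cite[theorem 3.83]{AFP}.

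Since $\mm$ has positive and finite $j$-dimensional density at these points, Vitali's theorem holds for the sets $\bar Q_r$ \cite[2.8.17]{Fe}. That is, a family containing all small cubes at $\mm$-a.e.\ point has a disjoint subfamily that covers $\mm$-almost everything.

\subsection{Gluing}

The next lemma is De Giorgi's averaging argument, with a cutoff whose width depends on $h$.

\begin{lemma}\label{glue}
Let $(u_\ep)$, $(u'_\ep)$ have bounded energy, let $\zeta\in\mathcal C^1(\R^n,[0,1])$, and let $A$ be closed. There are Lipschitz functions $\chi_\ep:\bar\Omega\to[0,1]$, equal to $0$ on $\{\zeta\le\frac14\}$ and to $1$ on $\{\zeta\ge\frac34\}$, such that $w_\ep:=\chi_\ep u_\ep+(1-\chi_\ep)u_\ep'$ satisfies
\begin{equation*}
\begin{split}
F_\ep[w_\ep,A]\le{}&F_\ep[u_\ep,A\cap\{\zeta>0\}]+F_\ep[u'_\ep,A\cap\{\zeta<1\}]\\
&+C\int_{A\cap\Omega}|\nabla\zeta||u_\ep-u_\ep'|+Ck\int_{A\cap\bd}|\nabla\zeta||Tu_\ep-Tu_\ep'|+o(1).
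\end{split}
\end{equation*}
The constant does not depend on $\zeta$, $A$ or the sequences. It is enough that $u_\ep,u'_\ep$ be defined where they are used. The same holds if the term in $W$ is deleted from $F_\ep$.
\end{lemma}

\begin{proof}
Let $\tilde\ell:=\Lambda_\ep+h$ for $h\le\ep$, and $\tilde\ell:=(1+\Lambda_\ep/\ep)\ell$ for $h\ge\ep$. These functions are equi-Lipschitz and tend to $0$ uniformly. Fix $\delta>0$ and a smooth $G$ with $|\nabla\zeta|<G<|\nabla\zeta|+\delta$ on $\bar\Omega$. For $t\in(\frac14,\frac12)$ set
$$\chi^t:=\eta\Big(\frac{\zeta-t}{G\tilde\ell}\Big),\qquad Z_t:=A\cap\{0<\chi^t<1\}.$$
For small $\ep$ we have $|\nabla\chi^t|\le C/\tilde\ell$. A given point lies in $Z_t$ for a set of $t$ of length at most $G\tilde\ell$. We only need to estimate the energy in $Z_t$.

Let $W^*$ be the maximum of $W$ on the segment $[u_\ep,u_\ep']$, and define $V^*$ in the same way from the traces. The mean over $t$ of the energy in $Z_t$ is at most a constant times
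\begin{equation}\label{mean}
\sup(G\tilde\ell)\big(F_\ep[u_\ep]+F_\ep[u'_\ep]\big)
+\int_{A\cap\Omega}G\Big[\Big(\frac\ell{\tilde\ell}\Big)^{p-1}|u_\ep-u_\ep'|^p+\frac{\tilde\ell}\ell W^*\Big]
+\lambda_\ep\Lambda_\ep\int_{A\cap\bd}GV^*.
\end{equation}
The first term tends to zero.

On $\{h\ge\ep\}$ we have $1\le\tilde\ell/\ell\le2$. Both sequences approach the finite set $I$ in measure. Hence $W^*\le C|u_\ep-u'_\ep|$, up to a bounded error that vanishes in measure. This region contributes at most $C\int_{A\cap\Omega}G|u_\ep-u_\ep'|+o(1)$.

On $\{h<\ep\}$ we have $\int\tilde\ell/\ell\le C\ep$. In finitely many graph charts, where $h$ is comparable to $y$,
$$(\ell/\tilde\ell)^{p-1}\le C\ep^\gamma y^a(\Lambda_\ep+y)^{1-p}\le C(\ep/y)^\gamma.$$
By \eqref{scales}, the integral of the middle expression over $0<y<C\ep$ is at most $Ck+o(1)$. By \eqref{holder}, $\|u_\ep(\cdot,y)-Tu_\ep\|_{L^p}^p=O((y/\ep)^\gamma)$, and likewise for $u_\ep'$. So replacing the functions by their traces costs $O(\ep)$. This region contributes at most $Ck\int_{A\cap\bd}G|Tu_\ep-Tu_\ep'|+o(1)$.

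Finally, $\lambda_\ep\Lambda_\ep\le k+o(1)$. If $k>0$, the traces approach $I'$ in measure, and $V^*$ is estimated as $W^*$ was. Choose $t$ for which the energy does not exceed its mean, and let $\delta\to0$ slowly.
\end{proof}

As a first application we obtain an upper bound with a non-optimal constant.

\begin{lemma}\label{rough}
Assume $\lambda_\ep\equiv0$ or $\lambda=\infty$. Let $\Phi(u,v)<\infty$, let $A$ be closed, and let $\delta>0$. There is a sequence $(w_\ep)$ with bounded energy such that
$$\limsup\|(w_\ep,Tw_\ep)-(u,v)\|_X\le\delta,\qquad\limsup F_\ep[w_\ep,A]\le C\mm(A)+\delta.$$
\end{lemma}

\begin{proof}
For $\alpha\in I$ and a Lipschitz map $\tilde v:\bar\Omega\to K$, consider $\tilde v+(\alpha-\tilde v)\eta(h/\ep)$. This sequence converges to $\alpha$ and has trace $\tilde v$. Apart from the term in $V$, its energy in $A$ is at most $C\HH^{n-1}(A\cap\bd)+o(1)$.

If $\lambda_\ep\equiv0$, take $\tilde v$ close to $v$ in $L^1(\bd)$. If $\lambda=\infty$, take the sequences with $\tilde v\equiv i$, $i\in I'$, and glue them one after another by lemma \ref{glue}. For this use functions $\zeta_i$ close to $1_{\{v=i\}}$ in $L^1(\bd)$. When $k>0$, we obtain $\zeta_i$ by mollifying in charts, extending constantly in $y$, and using a partition of unity. Then $\int_{A\cap\bd}|\nabla\zeta_i|$ exceeds $C\mm(A)$ by as little as we wish. The bulk error in lemma \ref{glue} tends to zero, since all these sequences converge to $\alpha$.

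We now have one sequence for each $\alpha\in I$. We may assume that their traces coincide, because the parameters $t$ in lemma \ref{glue} can be chosen for the sum of finitely many energies. Glue these sequences using mollifications $\zeta_\alpha$ of $1_{\{u=\alpha\}}$, extended by zero outside $\Omega$. Again $\int_A|\nabla\zeta_\alpha|$ exceeds $C\mm(A)$ by as little as we wish, and now the boundary error vanishes.
\end{proof}

\subsection{The wall effect}

\begin{lemma}\label{wall}
Let $w$ satisfy the conditions on a profile for $\tau(x,\alpha,t)$, except that we only require the mean of $|Tw-t|^p$ to be at most $\omega$. If $\operatorname{cost}(w)\le C_0$, then
$\tau(x,\alpha,t)\le\operatorname{cost}(w)+o(1)$ as $\omega\to0$, uniformly for given $C_0$.
\end{lemma}

\begin{proof}
Fix $\theta\in(0,\frac12)$ and an integer $N$. For some $y_0\in\{\theta,\dots,\theta^N\}$, the cost in $\{\theta y_0<y<y_0\}$ is at most $C_0/N$. Apply \eqref{holder} below and above the height $\theta y_0$. For $y_0/2<y<y_0$, the mean of $|w(\cdot,y)-t|^p$ is then at most $C\omega+Cy_0^\gamma(\theta^\gamma+1/N)$. The function $t+(w-t)\eta(2y/y_0-1)$ is a profile. Its cost exceeds that of $w$ by at most
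$$C\big(1/N+\theta^\gamma+\theta^{1-b}+\omega\theta^{-N\gamma}\big).$$
Let $\omega\to0$, and then $N\to\infty$ and $\theta\to0$.
\end{proof}

\subsection{Dimension reduction}

Let $d_W(t,t')$ be the infimum of $c_p\int W(\psi)^{1-1/p}|\psi'|$ over paths in $K$ from $t$ to $t'$, where $c_p:=p(p-1)^{1/p-1}$. For $p=2$, $d=1$ this agrees with the notation of the introduction.

\begin{prop}\label{explicit}
If $f=|\xi|^p$, then $\sigma=d_W(\alpha,\beta)$ and $\tau=d_W(\alpha,t)$. If $d=1$, then
$$\sigma=f\big(x,\sgn(\beta-\alpha)\nu\big)^{1/p}d_W(\alpha,\beta),\qquad\tau=f\big(x,\sgn(\alpha-t)e\big)^{1/p}d_W(\alpha,t).$$
In both cases:
\begin{itemize}
\item[i.] If $w$ is periodic in $z$ and equals $\alpha$ for large $y$, its wall cost is at least the mean of $\tau(x,\alpha,Tw)$.
\item[ii.] For $\gamma>1$, the infimum defining $\kappa$ may be taken over profiles $w(z_1,y)$.
\end{itemize}
\end{prop}

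\begin{proof}
By Young's inequality, the bulk and wall integrands are at least $c_pW(w)^{1-1/p}f(\nabla w)^{1/p}$. For one-dimensional profiles, the change of variable $y\mapsto y^{1-b}/(1-b)$ removes the weights, and reparametrization gives almost equality. This proves the upper bounds.

If $f=|\xi|^p$, the lower bounds and \emph{i.} follow by slicing. If $d=1$, let $\mathcal W(t):=c_p\int_\alpha^tW^{1-1/p}$. The integrand is at least $f(\nabla\mathcal W(w))^{1/p}$, and $f^{1/p}$ is convex and positively $1$-homogeneous. Apply Jensen's inequality over a period, separately to $\max\{\mathcal W(w),0\}$ and $\min\{\mathcal W(w),0\}$. This gives the lower bounds and \emph{i.}

For $f=|\xi|^p$, \emph{ii.} also follows by slicing. For $d=1$, take a profile with lattice $\mathcal L$ and its $N^{n-2}$ translates by $\mathcal L/N$. At each point, sort their values in increasing order. This produces $N^{n-2}$ profiles with lattice $\mathcal L/N$ and the same total cost. Their traces equal $\alpha',\beta'$ outside the same slab as before. Choose the cheapest one and let $N\to\infty$. A weak limit is a profile independent of $z'$, and by convexity its cost is not larger.
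\end{proof}

\begin{remark}
For \eqref{model} with $a<0$, minimizing in \emph{ii.} at fixed trace gives the $H^s(\R)$ energy of the trace \cite{CS}. Thus $\kappa$ is the optimal profile constant $\kappa_s$ of \cite[section 4.2]{G}. For $a=0$ and two wells, \eqref{kappa0} and slicing give $\kappa=\kappa^0=|\beta'-\alpha'|^2/\pi$, as in \cite{ABS}.
\end{remark}

\section{Proof of theorem \ref{main}}

\subsection{Compactness}

Let $F_\ep[u_\ep]\le C$. Then $\dist(u_\ep,I)\to0$ in measure, and $\int_\Omega W(u_\ep)^{1-1/p}|\nabla u_\ep|\le C$ by Young's inequality. For small $\delta$ and $\alpha\in I$, the functions $\eta(|u_\ep-\alpha|/\delta-1)$ are therefore bounded in $W^{1,1}(\Omega)$. So $(u_\ep)$ is precompact in $L^1(\Omega)$, with limits in $BV(\Omega,I)$.

If $\lambda=\infty$, then $Tu_\ep-\pi(Tu_\ep)\to0$ in measure. Suppose $k>0$. In each boundary chart,
$$\ep^\gamma G_{\Lambda_\ep}[u_\ep]\le C,\qquad\ep^\gamma\int_{\Lambda_\ep}^\ep y^{-\gamma}\,dy\ge ck_\ep.$$
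Lemma \ref{trace} gives a height $y<\ep$ with $\pp(y)\le C/k_\ep$. Then $\HH^{n-2}(S_{v_y})\le C/k_\ep$ and $v_y-Tu_\ep\to0$ in $L^1$. Hence the traces are precompact, with limits in $BV(\bd,I')$. If $k=\infty$, the limits are locally constant. This proves \emph{i.}

\subsection{Lower bound inequality}

We make two reductions for \emph{ii.} If $\lambda<\infty$, the term in $V$ converges along every sequence that converges in $X$. So we may assume $\lambda_\ep\equiv0$ or $\lambda=\infty$, here and in the upper bound. If $k=\infty$, limits have no line term, and we may lower $\lambda_\ep$ so that $\lambda=\infty$ and $k=0$.

Let $(u_\ep,Tu_\ep)\to(u,v)$ with bounded energy. By the previous subsection, $\Phi(u,v)=\int\varphi\,d\mm<\infty$. Along a subsequence realizing the lower limit, the measures $F_\ep[u_\ep,\cdot]$ converge to a measure $\mu$. By Vitali's theorem and \eqref{blow}, it suffices to show
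\begin{equation}\label{density}
\liminf_{r\to0}r^{-j}\mu(\bar Q_r)\ge\varphi(x_0)\qquad\text{for }\mm\text{-a.e. }x_0.
\end{equation}

Fix $\delta>0$. Let $\zeta_r\in\mathcal C^1_c(Q_r,[0,1])$ equal $1$ on $Q_{(1-\delta)r}$, with $|\nabla\zeta_r|\le C/(\delta r)$. Leave aside for the moment the line points with $\gamma=1$. Let $u_\ep'$ be the reference profile \eqref{ref} at its natural scale. This scale is $\ell(x_0)$ at bulk points, $\ep$ at wall points and $\Lambda_\ep$ at line points. At line points we delete the term in $W$.

The energy of $u'_\ep$ in $\bar Q_r\setminus Q_{(1-\delta)r}$ is at most $C\delta r^j$ in the limit. By lemma \ref{glue} and \eqref{blow}, there are $w_\ep$, equal to $u_\ep'$ near $\partial Q_r$, with
$$\limsup_{\ep\to0}F_\ep[w_\ep,\bar Q_r]\le\mu(\bar Q_r)+C\delta r^j+o(r^j).$$
Rescale $w_\ep$, repeat it periodically in the $j$ directions in which the reference profile is constant, and extend it by the reference profile elsewhere.
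\begin{itemize}
\item At a bulk point the result is a profile for $\sigma$.
\item At a line point the result is a profile for $\kappa$. The rescaling produces the factor $\ep^\gamma\Lambda_\ep^{1-\gamma}=k_\ep$. The cost of the extension tends to $0$ because $r/\Lambda_\ep\to\infty$.
\item At a wall point, $|Tw_\ep-v^0|\le|Tu_\ep-v^0|$. So lemma \ref{wall} applies, with $\omega\to0$ as $\ep\to0$ and then $r\to0$.
\end{itemize}
In each case \eqref{density} follows by letting $\ep$, $r$ and $\delta$ tend to zero, in this order.

Now let $x_0$ be a line point with $\gamma=1$, and let $D$ be the flat base of $Q_r\cap\Omega$. We have $\ep|\log\Lambda_\ep|\to k$. Proposition \ref{critical} gives $v_\ep\to v$ on $D':=(1-\delta)D$ with
$$\limsup_{\ep\to0}kL^0[v_\ep,D']\le(1+o(1))\,\mu(\bar Q_r)\qquad\text{as }r\to0.$$
By Fubini's theorem, there is a concentric cube between $(1-2\delta)D$ and $D'$ on whose boundary $v_\ep\ne v^0$ only on a set of $\HH^{n-2}$ measure at most $C(\delta r)^{-1}\|v_\ep-v^0\|_{L^1(D')}$. By \eqref{blow} this is $o(r^{n-2})$ in the limit. Replace $v_\ep$ by $v^0$ outside that cube, and repeat periodically in $z'$ with period $r$. We obtain a profile for $\kappa$, with additional cost $C\delta+o(1)$. This proves \eqref{density}.

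\subsection{Upper bound inequality}

Let $\Phi(u,v)<\infty$, and assume first $k<\infty$. If $\gamma=1$, in steps 1 and 2 we replace $\kappa$ by $\kappa^0$ in $\Phi$ and $\varphi$.

\medskip
\emph{Step 1: local sequences.} Fix $\delta>0$. At a point $x_0$ where \eqref{blow} holds, take an almost optimal profile and put it at its natural scale. Call the result $u^0_\ep$. At a line point with $\gamma=1$, use instead $\psi(z_1/(\Lambda_\ep+y))$, where $\psi$ is almost optimal in \eqref{kappa0} and constant near $\pm\infty$. Its gradient energy in $\{y<\ep\}$, per unit measure in $z'$, is
$$\ep\int_0^\ep\frac{y^{p-2}\,dy}{(\Lambda_\ep+y)^{p-1}}\int_\R f\big(\psi'\otimes(\nu-te)\big)\,dt
\ \longrightarrow\ k\int_\R f\big(\psi'\otimes(\nu-te)\big)\,dt,$$
and its term in $V$ is $O(\ep)$.

At line points, for any $\gamma\ge1$, we then replace $u_\ep^0$ by $u^0_\ep+(u^0-u_\ep^0)\eta(y/\ep-1)$. This cutoff and the term in $W$ together cost at most $Cr^{n-1}=o(r^j)$ in $Q_r$, as $\ep\to0$.

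In all cases $u^0_\ep$ converges to the model pair, and for small $r$,
\begin{equation}\label{localup}
\limsup_{\ep\to0}F_\ep[u_\ep^0,Q_r]\le\int_{Q_r}\varphi\,d\mm+\delta r^j.
\end{equation}

\emph{Step 2: covering.} By \eqref{blow}, for small $r$ we also have $r^j\le2\mm(Q_r)$ and $\mm(\bar Q_r\setminus Q_{(1-\delta)r})\le C\delta r^j$. Moreover, the $L^1$ distance between $(u,v)$ and $(u^0,v^0)$ in $Q_r$ is at most $\delta r^j$, and
\begin{equation}\label{glueerr}
\int_\Omega|\nabla\zeta_r||u-u^0|+k\int_\bd|\nabla\zeta_r||v-v^0|\le\delta r^j.
\end{equation}
By Vitali's theorem, finitely many disjoint closed cubes with these properties cover all but $\delta$ of $\mm$. Let $A$ be the complement of the corresponding cubes $Q_{(1-\delta)r}$. Then $\mm(A)\le C\delta$.

Take the sequence of lemma \ref{rough} for this $A$, with an error so small that \eqref{glueerr} holds in the limit, with $2\delta r^j$, for this sequence in place of $(u,v)$. Glue the local sequences to it by lemma \ref{glue}, with $\zeta$ the sum of the functions $\zeta_r$. By \eqref{localup}, the energy of the result is at most $\Phi(u,v)+C\delta$ in the limit. Its distance from $(u,v)$ in $X$ is at most $C\delta$ in the limit. A diagonal argument gives the upper bound.

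\medskip
\emph{Step 3: relaxation for $\gamma=1$, $k>0$.} We must pass from $\kappa^0$ to $\kappa$. Cover all but $\delta$ of $S_v$ by finitely many small disjoint cubes at line points. In each, take an almost optimal profile for $\kappa$, scaled down so that it is very close to $v^0$ in $L^1$. Substitute it for $v$ in a concentric cube of side between $(1-\delta)r$ and $r$. By Fubini's theorem and \eqref{blow}, this cube can be chosen so that the new jump on its boundary has measure $o(r^{n-2})$. We obtain $v'$ with
$$\|v'-v\|_{L^1(\bd)}\le C\delta,\qquad\int_{S_{v'}}\kappa^0\le\int_{S_v}\kappa+C\delta.$$
The wall term is continuous in $v$, and the upper $\Gamma$-limit is lower semicontinuous. So step 2, applied to $(u,v')$, gives the bound with $\kappa$.

\medskip
\emph{Step 4: $k=\infty$.} Now $v$ is locally constant with values in $I'$. Carry out the construction for $\lambda_\ep\equiv0$, with $\tilde v=v$ on $\bd$ in lemma \ref{rough}. All the functions that are glued have trace $v$. The term in $V$ therefore vanishes for any $\lambda_\ep$. This completes the proof of \emph{ii.}

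\subsection{Convergence in $L^1(\Omega)$}

The upper bound in \emph{iii.} follows from \emph{ii.} For $k>0$ the lower bound follows from \emph{i.} and \emph{ii.}

Let $k=0$, and let $d=1$ or $f=|\xi|^p$. Take $u_\ep\to u$ in $L^1(\Omega)$ with bounded energy, and keep the original $\lambda_\ep$. The proof of \eqref{density} at bulk points is unchanged. At a wall point, glue to the reference profile with $\alpha=Tu(x_0)$ and any $t\in I'$. This requires no convergence of the traces, because $k=0$ in lemma \ref{glue}. By proposition \ref{explicit}\,\emph{i.}, the resulting periodic function has mean energy at least
$$\min_{t\in K}\big[\tau(x_0,\alpha,t)+\lambda_\ep V(t)\big]\ \longrightarrow\ \min_{t\in K}\big[\tau(x_0,\alpha,t)+\lambda V(t)\big].$$
The last expression is the wall density of $\inf_v\Phi(u,v)$. Theorem \ref{main} is proved.\qed

\section{Proof of theorem \ref{second}}

\subsection{The wall layers}

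Put $\omega(y):=y^{1-a}/(1-a)$. For $\alpha\in I$, let $\Theta(\omega,t)$ solve $\partial_\omega\Theta=\sgn(\alpha-\Theta)\sqrt{W(\Theta)}$ with $\Theta(0,t)=t$. Then $U_{\alpha,t}(y)=\Theta(\omega(y),t)$, and $\partial_t\Theta=\sqrt{W(\Theta)/W(t)}$ for $t\neq\alpha$. If $t$ lies in a compact interval whose only well is $\alpha$, the hypothesis on $W$ gives
\begin{equation}\label{flow}
|\Theta-\alpha|+|\partial_t\Theta|\le Ce^{-c\omega}.
\end{equation}
We call the functions $U_{\alpha,t}$ with $(\alpha,t)\in\mathcal S$ the \emph{states}.

Let $D(t):=\min_{\alpha\in I}d_W(\alpha,t)$. Then $|D'|\le2\sqrt W$, and $D$ is comparable to $W$. For a function $U(y)$ define
$$q:=y^aU'^2+y^{-a}W(U)+(D(U))',\qquad P_R^\ep[U]:=\int_0^Rq\,dy+D(U(0))+\lambda_\ep V(U(0))-g_\ep.$$
Then $0\le q\le2(y^aU'^2+y^{-a}W(U))$ and $P^\ep_R\ge\int_0^Rq$. Since $(D(U))'\le q-cy^{-a}D(U)$,
\begin{equation}\label{gronwall}
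D(U(y))\le Ce^{-c\omega(y)}+\int_0^yq(t)\,e^{-c(\omega(y)-\omega(t))}\,dt.
\end{equation}
Let $P_R[U]:=\int_0^Rq+D(U(0))-g$ if $U(0)\in I'$, and $P_R[U]:=\infty$ otherwise. A sequence with $P_R^\ep[U_\ep]$ bounded is precompact in $\mathcal C[0,R]$, and a limit satisfies $P_R[U]\le\liminf P_R^\ep[U_\ep]$ along the corresponding subsequence. If $P_R[U]=0$, then $y^a|U'|=\sqrt{W(U)}$ and $D(U)$ decreases from $g$ at the maximal rate. So the zeros of $P_R$ are exactly the states.

Write $\|\cdot\|_R$ for the norm of $L^2((0,R),y^ady)$. Fix $\rho>0$ such that different states are at least $4\rho$ apart in $\|\cdot\|_1$. Say that $U$ is \emph{near} the state $S$ if $\|U-S\|_1\le\rho$. By compactness there is $c_0>0$ such that, for small $\ep$,
\begin{equation}\label{near}
P_1^\ep[U]\le c_0\ \text{ or }\ P_1[U]\le c_0\quad\Longrightarrow\quad U\text{ is near a state}.
\end{equation}

Suppose that $\alpha$ has two states $U_\pm$. The integrand in \eqref{kappa2} is at least $\|\partial_zw\|_1^2+P_1[w(z,\cdot)]$, so $\kappa_\alpha\ge2\rho\sqrt{c_0}$ by \eqref{near}. On the other hand,
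\begin{equation}\label{wedge}
U_-(y)+\big(U_+(y)-U_-(y)\big)\,\eta\Big(\frac z{\min\{y,1\}}\Big)
\end{equation}
has a step as its trace. Its excess energy is finite by \eqref{flow} and because $\int_0^1y^{a-1}dy<\infty$. So $\kappa_\alpha<\infty$. This is where $a>0$ is essential.

\begin{lemma}\label{slice}
For each $\delta>0$ there is $R\ge1$ with the following property. Let $J$ be a bounded interval, and let $U_\ep(z,\cdot)\to U_{\alpha,v(z)}$ uniformly on $[0,R]$ for a.e.\ $z\in J$. If $v$ takes each of the values $t_\pm$ on a set of positive measure, then
$$\liminf_{\ep\to0}\int_J\Big(\ep\|\partial_zU_\ep\|_R^2+\frac1\ep P^\ep_R[U_\ep]\Big)dz\ge\kappa_\alpha-\delta.$$
\end{lemma}

\begin{proof}
Suppose that this fails for arbitrarily large $R$.

\emph{Step 1: a transition of bounded length.} Fix such an $R$, and a subsequence along which the integral is less than $\kappa_\alpha-\delta$. The set $\{z:P_R^\ep[U_\ep(z,\cdot)]\le R^{-2}\}$ is closed, and its complement has length at most $\kappa_\alpha R^2\ep$. By \eqref{near} it splits into disjoint closed parts, one for each state. For small $\ep$, the parts of $U_-$ and $U_+$ are not empty. So some interval of the complement joins the part of $U_-$ to the part of another state $S$.

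Rescale this interval by $\ep$, reflect it if necessary, and let $\ep\to0$. Its rescaled length stays away from zero, because the states are separated. We obtain $w$ on $(0,L)\times(0,R)$, with $L\le\kappa_\alpha R^2$, such that
\begin{equation}\label{piece}
\int_0^L\big(\|\partial_zw\|_R^2+P_R[w]\big)\,dz\le\kappa_\alpha-\delta.
\end{equation}
The two ends of $w$ satisfy $P_R\le R^{-2}$, and they are near $U_-$ and $S$. We may assume that $S$ does not depend on $R$. From now on $R\to\infty$.

\emph{Step 2: correction of the ends.} The end $U:=w(0,\cdot)$ converges locally uniformly to $U_-$. In particular $U(0)=t_-$ for large $R$. By \eqref{gronwall} and continuity, $|U-\alpha|^2\le C(e^{-c\omega(y)}+R^{-2})$ on $(0,R)$. Since $a<1$,
$$\int_0^R(y^a+y^{-a})|U-U_-|^2\,dy\to0.$$
The energy of $U$ on $(0,R)$ is at most $g+R^{-2}$, and the energy of $U_-$ on $(0,\infty)$ is $g$. Hence the weak convergence of the derivatives is strong: $\|U'-U_-'\|_R\to0$. Linear interpolation from $U_-$ to $U$ over a unit length keeps the trace $t_-$ and adds $o(1)$ to \eqref{piece}. The other end is treated in the same way. So we may assume that the ends are exactly $U_-$ and $S$.

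\emph{Step 3: extension to all heights.} By \eqref{gronwall}, $\int_0^LD(w(z,R/2))\,dz\le CLe^{-c\omega(R/2)}+C\le C$. Also $\int_{R/2}^Ry^{-a}W(w)\,dy\le\int_0^Rq\,dy+D(w(z,R/2))$ for each $z$. Therefore some $y_0\in(R/2,R)$ satisfies
$$\int_0^L\big(y_0^a|\partial_zw(z,y_0)|^2+y_0^{-a}W(w(z,y_0))\big)\,dz\le C/R.$$
The path $w(\cdot,y_0)$ then has $d_W$-length at most $C/R$, so it stays close to $\alpha$. It follows that $S=U_+$.

For $y>y_0$, redefine $w(z,y):=\Theta(\omega(y)-\omega(y_0),w(z,y_0))$. In this region $q=0$, and the ends are still $U_\pm$. By \eqref{flow},
$$\int_0^L\!\int_{y_0}^\infty y^a|\partial_zw|^2\le Cy_0^{2a}\int_0^L|\partial_zw(z,y_0)|^2\,dz\le CR^{a-1}\to0.$$
After extension by $U_\pm$, this is a competitor in \eqref{kappa2} with value at most $\kappa_\alpha-\delta+o(1)$, a contradiction.
\end{proof}

\subsection{Compactness}

Use coordinates $x+he(x)$, with $x\in\bd$ and $0<h<h_0$. Their Jacobian $J(x,h)$ satisfies $J(x,0)=1$ and $\partial_hJ(x,0)=-H(x)$. Put $U_\ep(x,y):=u_\ep(x+\ep ye(x))$. Let $\zeta(h)\in[0,1]$ be a smooth cutoff, equal to $1$ for $h\le h_0/2$ and to $0$ for $h\ge h_0$.

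The normal derivative and the term in $W$ contribute $J\,(q-\partial_yD(U_\ep))\,dy\,dx$ to the energy. Multiply by $\zeta$ and integrate by parts in $y$. This gives
\begin{equation}\label{identity}
\frac{F_\ep[u_\ep]-g_\ep\HH^{n-1}(\bd)}\ep=X_\ep+\int_\bd\int_0^{h_0/\ep}\partial_h(J\zeta)(x,\ep y)\,D(U_\ep)\,dy\,dx.
\end{equation}
Here $\ep X_\ep$ is the sum of four non-negative terms: the bulk energy with weight $1-\zeta$, the tangential gradient energy with weight $\zeta$, the integral $\iint J\zeta q$, and $\int_\bd(D+\lambda_\ep V-g_\ep)(Tu_\ep)$. In particular,
$$\int_\bd P^\ep_{h_0/\ep}[U_\ep]\le C\ep X_\ep.$$
Since $\int_t^\infty e^{-c(\omega(y)-\omega(t))}dy\le C(1+t)^a$, \eqref{gronwall} yields, for $R\ge0$,
\begin{equation}\label{tails}
\int_\bd\int_R^{h_0/\ep}D(U_\ep)\le C\int_R^\infty e^{-c\omega(y)}\,dy+C\ep^{1-a}X_\ep.
\end{equation}

Suppose that \eqref{identity} is bounded above. Then $X_\ep\le C$, by \eqref{tails} with $R=0$. For fixed $R\ge1$, the measures
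$$\mu_\ep:=\Big(\ep\|\nabla_xU_\ep\|_R^2+\frac1\ep P_R^\ep[U_\ep]\Big)\,d\HH^{n-1}\quad\text{on }\bd$$
have mass at most $(1+o(1))X_\ep$. By \eqref{near} and Young's inequality, the function $\eta(\|U_\ep(x,\cdot)-S\|_1/\rho-1)$ is bounded in $W^{1,1}(\bd)$ for every state $S$. Along a subsequence, also $P^\ep_{h_0/\ep}[U_\ep]\to0$ a.e. Hence, along a further subsequence, $U_\ep(x,\cdot)$ converges locally uniformly to a state for a.e.\ $x$, and each state occupies a set of finite perimeter.

By theorem \ref{main}, we may assume $u_\ep\to u$ with $\inf_v\Phi(u,v)\le g\HH^{n-1}(\bd)$. The wall term alone is at least that large, so $u$ is a constant $\alpha$. By \eqref{gronwall}, $U_\ep(x,y)$ stays close to the well of its limit state from some fixed height up to $h_0/\ep$. That well must therefore be $\alpha$. Thus $Tu_\ep\to v\in BV(\bd,I')$ with $(\alpha,v)\in\mathcal S$, and $U_\ep(x,\cdot)\to U_{\alpha,v(x)}$ a.e.

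\subsection{Lower bound inequality}

By \eqref{tails} and dominated convergence, the last term of \eqref{identity} tends to $-\int_\bd M(\alpha,v)H$. It remains to bound $X_\ep$. Fix $\delta$, take $R$ from lemma \ref{slice}, and let $\mu$ be a limit of $\mu_\ep$.

For a.e.\ $x$ and small $\ep$, the well closest to $U_\ep(x,R)$ for $d_W$ is $\alpha$. By Young's inequality and the triangle inequality,
$$P_R^\ep[U_\ep]\ge d_W(\alpha,Tu_\ep)+\lambda_\ep V(Tu_\ep)-g_\ep\ge g_\ep(\alpha,v(x))-g_\ep.$$
Fatou's lemma gives $\mu\ge B(\alpha,v)\HH^{n-1}$ on $\bd$.

Next take a small cube at a jump point of $v$, and slice it in the direction $\nu_v$. All but a fraction $o(1)$ of the slices see both values of $v$. Lemma \ref{slice} and Fatou's lemma give $\mu(\bar Q_r)\ge(\kappa_\alpha-\delta-o(1))r^{n-2}$. Hence $\mu\ge(\kappa_\alpha-\delta)\HH^{n-2}$ on $S_v$. The two lower bounds are mutually singular, so they add. Let $\delta\to0$.

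\subsection{Upper bound inequality}

Let $\Phi_1(\alpha,v)<\infty$. For each value $t$ of $v$, let $t^\ep$ attain $g_\ep(\alpha,t)$. Then $t^\ep\to t$, and $\lambda_\ep V(t^\ep)\le d_W(t,t^\ep)\to0$. By \eqref{flow} and the differential equation, $U_{\alpha,t^\ep}-U_{\alpha,t}\to0$ in the norm given by $\int_0^\infty y^aU'^2+(y^a+y^{-a})U^2$.

On a normal segment, consider the function $\alpha+\zeta(h)(U_{\alpha,t^\ep}(h/\ep)-\alpha)$. The energy density of $U_{\alpha,t^\ep}$ is $-\partial_yd_W(\alpha,U_{\alpha,t^\ep})$, and the effect of the cutoff is exponentially small. Integrating by parts against $J$, we find that the energy per unit area of $\bd$ is
\begin{equation}\label{column}
g_\ep(\alpha,t)-\ep M(\alpha,t)H+o(\ep)=g_\ep+\ep\big[B(\alpha,t)-M(\alpha,t)H\big]+o(\ep).
\end{equation}
This proves the upper bound if $v$ is constant.

Otherwise $v$ takes the values $t_\pm$, and both $B(\alpha,t_\pm)$ are finite. By approximation of sets of finite perimeter, we may assume $\{v=t_\pm\}=\{\pm\varsigma>0\}$, where $\varsigma\in\mathcal C^1(\bd)$ and $|\nabla\varsigma|=1$ on $S_v=\{\varsigma=0\}$. Take $w$ within $\delta$ of the infimum \eqref{kappa2}, with $w=U_\pm$ for $\pm z\ge L-1$. On $L-1<\pm z<L$, pass from $U_\pm$ to $U_{\alpha,t^\ep_\pm}$ by the interpolation \eqref{wedge}. Call the result $w^\ep$. Its energy on $|z|<L$, including the term $\lambda_\ep V$, is at most $\kappa_\alpha+2Lg+\delta+o(1)$. Define
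$$u_\ep(x+he(x)):=\alpha+\zeta(h)\Big(w^\ep\Big(\frac{\varsigma(x)}\ep,\frac h\ep\Big)-\alpha\Big),$$
and $u_\ep:=\alpha$ for $h\ge h_0$. Then $(u_\ep,Tu_\ep)\to(\alpha,v)$.

Over $\{|\varsigma|\ge L\ep\}$ the energy is given by \eqref{column}. Over $\{|\varsigma|<L\ep\}$, where $\zeta\ne1$ the rescaled energy density is at most $C(y^a|\nabla w^\ep|^2+y^{-a}|w^\ep-\alpha|^2)$. By Poincar\'e's inequality in $z$ and \eqref{flow}, the integral of this over $|z|<L$, $y>h_0/(2\ep)$ tends to zero. By the coarea formula and dominated convergence, the energy over the strip is at most
$$\ep\,\HH^{n-2}(S_v)\big(\kappa_\alpha+2Lg+\delta+o(1)\big).$$
The strip has area $2L\ep\,\HH^{n-2}(S_v)+o(\ep)$, and $g_\ep\to g$. Subtracting $g_\ep\HH^{n-1}(\bd)$ and dividing by $\ep$, we obtain the bound $\Phi_1(\alpha,v)+\delta\HH^{n-2}(S_v)$ in the limit. A diagonal argument in $\delta$ completes the proof.\qed

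\end{document}
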